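\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{\mathfrak{F}_p}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\bf Stabilization for energy-supercritical wave equations with geometric control condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the damped defocusing wave equation on a closed three-dimensional manifold, with a nonlinearity growing faster than $u^5$. The damping satisfies the geometric control condition in a time shorter than the conjugate radius. We show that, up to a universal exponent $p_*>5$, unique continuation still implies exponential decay of the energy, for weak solutions which may be singular. We deduce unconditional exponential decay in three cases: small energy; pure powers, up to an energy which tends to infinity as the exponent tends to $5$; and generic nonlinearities, at all energies. The main tools are a Morawetz estimate along arbitrary causal curves and a pairing of the past and future Duhamel formulas through the energy flux on light cones.\\[3mm]
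{\sc Key words:} damped wave equation, stabilization, supercritical nonlinearity, weak solutions, geometric control condition.\\
{\sc AMS subject classification:} 35B40, 35B45, 35D30, 35L71, 93D20.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a smooth, closed, connected Riemannian manifold of dimension three, and let $\Box=\partial_t^2-\Delta$. This article deals with the equation
\begin{equation}\label{eq}
\Box u+\gamma(x)\partial_tu+\beta u+f(u)=0,\qquad (t,x)\in\RR_+\times\Omega,
\end{equation}
above the energy-critical exponent. Here $\beta>0$, and $\gamma\in L^\infty(\Omega)$ is non-negative and bounded below by a positive constant on an open set $\omega$. Throughout the paper, we assume that the following holds for some $L>0$.
\begin{itemize}
\item[\bf (GCC)] Every geodesic segment of length $L$ meets $\omega$.
\item[\bf (NC)] No geodesic segment of length $L$ contains two conjugate points.
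\end{itemize}
The first hypothesis is the geometric control condition of \cite{RT,BLR}. The second one is automatic on flat or negatively curved manifolds.

For $p>3$, let $\Fp$ be the set of $f\in C^1(\RR)$ such that
\begin{equation}\label{hyp-f}
sf(s)\ge0\ \text{ for all }s,\qquad 2|f(s)|\le |s|f'(s)\le p|f(s)|\ \text{ for }|s|\ge1 .
\end{equation}
It contains $|s|^{q-1}s$ for $2\le q\le p$, and sums of such powers. We give $\Fp$ the topology of $C^1$ convergence on compact sets, for which it is completely metrizable. With $V(s)=\int_0^sf$, the energy is
$$E(u(t))=\int_\Omega \tfrac12\big(|\partial_tu|^2+|\nabla u|^2+\beta u^2\big)+V(u).$$

A \emph{weak solution} is a distributional solution with bounded energy. It is \emph{regular} if $(u,\partial_tu)$ is continuous with values in $H^2\times H^1$. For $p>5$, no general well-posedness theory is available, so we use the solutions of Segal and Strauss \cite{Se,St}. A weak solution $u$ on $\RR_+$ is a \emph{limit solution} if it is the distributional limit of regular solutions $u_n$ on $\RR_+$, with nonlinearities $f_n\to f$ in $\Fp$, whose initial energies have upper limit at most $E(u(0))$. Every initial state of finite energy has a limit solution, and every global regular solution is one. Given $E_0>0$, we consider two properties.
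\begin{itemize}
\item[\bf (ED)] There are $K,c>0$ such that every limit solution with $E(u(0))\le E_0$ satisfies $E(u(t))\le Ke^{-ct}E(u(0))$ for all $t\ge0$.
\item[\bf (UCP)] If $u$ is a weak solution on $\RR\times\Omega$ with energy at most $E_0$ and $\gamma\partial_tu\equiv0$, then $u\equiv0$.
\end{itemize}

\begin{theorem}\label{th1}
There is a universal exponent $p_*\in(5,6)$ such that, for $5<p<p_*$ and $f\in\Fp$:
\begin{enumerate}
\item[(i)] at every level $E_0$, (UCP) implies (ED);
\item[(ii)] without further assumption, (ED) holds at some level $E_*>0$.
\end{enumerate}
\end{theorem}

The next two results concern large data and assume no unique continuation.

\begin{theorem}\label{th2}
For every $E_0>0$, there is $\delta>0$ such that (ED) holds at level $E_0$ for $f(u)=|u|^{q-1}u$, whenever $5\le q<5+\delta$.
\end{theorem}

\begin{theorem}\label{th3}
Let $5<p<p_*$. There is a dense $G_\delta$ set $\mathfrak G\subset\Fp$ such that every $f\in\mathfrak G$ satisfies (ED) at all levels, and $\limsup_{s\to+\infty}f(s)/s^q=+\infty$ for all $q<p$.
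\end{theorem}

\noindent Let us comment on these statements.\\
$\bullet$ Small energy is not a perturbative regime when $p>5$. The scaling $u\mapsto\e^{-2/(p-1)}u(t/\e,x/\e)$ of $\Box u+|u|^{p-1}u=0$ multiplies the energy by $\e^{(p-5)/(p-1)}$. So every level $E_*>0$, however small, contains concentrated copies of arbitrarily large data. Phenomena such as the loss of regularity of \cite{Le} occur at these levels. We do not exclude singularities.\\
$\bullet$ The multiplier method does not cover our geometries. Take a flat torus containing a plane honeycomb net, and let $\omega$ be the complement of a thin closed neighbourhood of the net. Then (GCC) and (NC) hold. For any vector field $X$, the integral of $\langle\nabla_\tau X,\tau\rangle$ along the net vanishes, where $\tau$ is the unit tangent. Hence $\nabla X$ cannot be positive definite on $\Omega\setminus\omega$.\\
$\bullet$ The results have limits. The exponent $p_*$ comes from a compactness argument and is close to $5$, so $u^7$ is not covered. For a given supercritical $f$ and large energy, we do not prove (UCP). We do not treat boundaries, and we do not know whether (NC) can be removed.

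\bigskip

For $p<5$, Dehman, Lebeau and Zuazua \cite{DLZ}, after earlier work such as \cite{Zu}, reduced stabilization to three ingredients: linear decay, compactness and unique continuation. Joly and Laurent \cite{JL} obtained the last one under (GCC) alone, for analytic or generic $f$, and Laurent and Loyola \cite{LL} obtained it in finite time. For general time-dependent potentials it fails under (GCC), see \cite{FLL}. For $p=5$, compactness was obtained from profile decompositions, by Dehman and G\'erard \cite{DG} in $\RR^3$ and by Laurent \cite{La} on closed manifolds. The latter work assumes geometric control before refocusing, which is weaker than our hypothesis, and data that are small in $L^2\times H^{-1}$. For $p>5$, Aloui, Ibrahim and Nakanishi \cite{AIN} proved exponential decay for arbitrary growth by multipliers, in Euclidean geometry and with a damping effective outside a ball. We know of no earlier supercritical result under a geometric control condition.

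The obstacle for $p>5$ is compactness, because the energy controls no Strichartz norm. We replace Strichartz estimates by two arguments.

First, we prove that the potential energy near any curve of speed at most one is small, with a power gain (Proposition \ref{prop-tube}). The proof iterates a Lorentz-invariant inequality over causal diamonds. Averaging over the flow lines of the energy then gives slightly better integrability of $u$ than the energy does. Concentration along Lipschitz curves was studied in one dimension by Lindblad and Tao \cite{LT}, and null concentration of energy appears in \cite{ST}. The use of the energy as a weight is inspired by interaction Morawetz estimates \cite{CKSTT1}.

Second, by (GCC), an unobserved wave must be created by the nonlinearity in its past and absorbed by it in its future. We pair these two descriptions, as in the double Duhamel argument of \cite{CKSTT2,KV}. Under (NC), the kernel of the pairing is concentrated on light cones, where the energy flux controls the nonlinearity. The resulting bound is exactly critical at $p=5$, and the gain of integrability takes it beyond.

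\bigskip

Section \ref{s-basic} collects basic facts. Sections \ref{s-mor} and \ref{s-hf} contain the two estimates just described. The three theorems are proved in Sections \ref{s-th1}, \ref{s-th2} and \ref{s-th3}.

\section{Notations and basic properties}\label{s-basic}

We fix $p\in(5,6)$. Constants $C$ may depend on $\Omega,\omega,\beta,\gamma,p$, and on upper bounds for the energy and for $\|f'\|_{L^\infty(-1,1)}$. In particular they are locally uniform in $f\in\Fp$.

\subsection{The nonlinearity}

A function $W\in C^1(\RR,\RR_+)$ is \emph{admissible} if it is convex, $W'$ is locally Lipschitz, and
\begin{equation}\label{adm}
3W(s)\le sW'(s)\le 7W(s).
\end{equation}
Given $f\in\Fp$, define $W$ by $W(0)=0$, $W'=f$ on $|s|\ge1$, and $W'(s)=f(\pm1)s^2$ on $0\le\pm s\le1$. Integrating \eqref{hyp-f} shows that $W$ is admissible. Moreover $|f-W'|\le C|s|$ and $|V-W|\le C\min(1,s^2)$. It follows that
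\begin{gather}
sf\le C(s^2+V),\qquad V\le C(s^2+sf),\label{f1}\\
|f(s)/s|+|f'(s)|\le C\,\frac{1+V(s)}{1+s^2},\qquad 1+V(s)\le C(1+|s|)^{p+1}.\label{f2}
\end{gather}

\subsection{Limit solutions and observability}

A regular solution satisfies $\frac d{dt}E=-\int\gamma|\partial_tu|^2$. Consider regular solutions $u_n$ with bounded energies and nonlinearities $f_n\to f$. By \eqref{f1}, $u_nf_n(u_n)$ is bounded in $L^\infty L^1$, so $f_n(u_n)$ is equi-integrable and $\partial_t^2u_n$ is bounded in $L^\infty H^{-2}$. Hence a subsequence of $(u_n,\partial_tu_n)$ converges weakly in $H^1\times L^2$, at every time, to a weak solution. The energy is lower semicontinuous in this limit.

To construct limit solutions, lower the ratio $sf'/f$ continuously to $2$ on $n\le|s|\le n+1$, and keep it equal to $2$ beyond. This gives $f_n\to f$ in $\Fp$ with $|f_n|\le|f|$ and quadratic growth. For these nonlinearities, data in $H^2\times H^1$ give global regular solutions. It remains to approximate the initial state.

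We say that $f$ satisfies {\bf (OBS)} at level $E_0$ if there are a neighbourhood $\mathcal N$ of $f$ in $\Fp$ and $\e,T,C>0$ such that
\begin{equation}\label{obs}
E(u(0))\le C\int_0^T\!\!\int_\Omega\gamma|\partial_tu|^2
\end{equation}
for every regular solution on $[0,T]$ with nonlinearity in $\mathcal N$ and $E(u(0))\le E_0+\e$. Inequality \eqref{obs} gives $E(u(T))\le(1-1/C)E(u(0))$. By iteration and lower semicontinuity, (OBS) implies (ED) at level $E_0$ for every nonlinearity in the interior of $\mathcal N$.

For the linear equation, (GCC) implies the exponential decay of the damped semigroup, see \cite{RT,BLR} or \cite[Proposition 2.3]{JL}.

\subsection{Light cones}

By compactness, we can fix $L<L'<L''$ such that (NC) holds for some length larger than $L''$. On the ball $|\xi|\le L''$ of $T_x\Omega$, the map $\exp_x$ is a local diffeomorphism with bounded multiplicity and with Jacobian bounded above and below, uniformly in $x$.

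Let $\phi$ satisfy $|\nabla\phi|\le1$, and let $U$ be the restriction of $u$ to the graph $t=\phi(x)$. The energy flux through this graph has density
\begin{equation}\label{flux}
\tfrac12(1-|\nabla\phi|^2)|\partial_tu|^2+\tfrac12|\nabla U|^2+\tfrac\beta2U^2+V(U).
\end{equation}
Pull the equation back by $\exp_x$ and integrate the energy identity in a solid cone. For a regular solution on $[t-L'',t+L'']$ with energy at most $E$, we get
\begin{equation}\label{cone}
\int_{|\xi|\le L''}V\big(u(t\pm|\xi|,\exp_x\xi)\big)\,d\xi\le CE .
\end{equation}

We set $D=\sqrt{\beta-\Delta}$ and $\Sc(s)=\sin(sD)/D$. For $0<|s|\le L'$, we have
\begin{equation}\label{had}
|\Sc(s)F(x)|\le\frac C{|s|}\int_{|\xi|=|s|}|F(\exp_x\xi)|\,d\sigma(\xi)+C\|F\|_{L^1}.
\end{equation}
This follows from the Hadamard parametrix (\cite[Section 17.4]{Ho}, \cite{Be}), built in $T_x\Omega$ for the pulled back metric and pushed forward by $\exp_x$. In dimension three, its first term is a smooth multiple of $\delta(s^2-|\xi|^2)$. The other terms and the remainder are bounded functions.

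\section{A Morawetz estimate along causal curves}\label{s-mor}

In this section, $W$ is any admissible function and $u$ is any smooth function on $[-1,2]\times\Omega$. We set
$$e=\tfrac12(|\partial_tu|^2+|\nabla u|^2)+W(u),\qquad h=\Box u+W'(u),\qquad \Ec=\sup_t\int_\Omega(e+u^2)+\iint h^2 .$$

\begin{prop}\label{prop-tube}
There is a universal $\kappa\in(0,1)$ such that, for every $1$-Lipschitz curve $y:[0,1]\to\Omega$ and every $\rho\in(0,1]$,
$$\int_0^1\!\!\int_{B(y(t),\rho)}W(u)\le C(\Omega)\,\Ec\,\rho^\kappa .$$
\end{prop}

\subsection{One step in a causal diamond}

Let $m=\mathrm{diag}(-1,1,1,1)$ be the Minkowski metric of $\RR^{1+3}$. We write $a\preceq b$ if $b-a$ is future causal for $m$. If $Z=b-a$ is future timelike, we set $\Diamond(a,b)=\{a\preceq z\preceq b\}$. The \emph{equator} of this diamond is its section by the hyperplane through $(a+b)/2$ that is $m$-orthogonal to $Z$.

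A Lorentzian metric $G$ is \emph{slow} if every $G$-causal vector is $m$-causal. For such a metric, let $h=\Box_Gu+W'(u)$, with $\Box_G=-\dv\nabla$, and
$$T=du\otimes du-\big(\tfrac12G(\nabla u,\nabla u)+W(u)\big)G,\qquad\text{so that}\quad \dv T=-h\,du .$$
The \emph{flux} of a vector $Z$ through a graph is the integral of $T(Z,\cdot)$ applied to the future normal. Since $W\ge0$, $T$ is non-negative on pairs of future $G$-causal vectors. Since $G$ is slow, $1$-Lipschitz graphs have $G$-causal normals. So the flux density of a future $G$-causal vector through such a graph is non-negative. If $G$ is close to $m$, it follows that the flux density of any $Z$ is bounded by $C|Z|$ times that of $\partial_t$. We define
$$q(\Diamond(a,b))=\text{flux of the constant vector }b-a\text{ through the equator}.$$

Let $\Diamond_0=\{|t|+|x|\le1\}$. If $\|G-m\|_{C^1(\Diamond_0)}$ is small, the divergence theorem and Gronwall's lemma give
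\begin{equation}\label{en}
\sup_t\int_{|x|\le1-|t|}\big(|\partial u|^2+W(u)\big)dx+\big(\text{flux of }\partial_t\text{ through }\partial\Diamond_0\big)\le C\Big(q(\Diamond_0)+\iint_{\Diamond_0}h^2\Big).
\end{equation}

\begin{lemma}\label{lem-step}
The following holds for every large enough integer $n$. Let $G$ be slow with $\|G-m\|_{C^1(\Diamond_0)}\le n^{-2}$, let $W$ be admissible and let $u\in C^\infty(\Diamond_0)$. Let $k$ be future timelike with $k^0\le n^{-2}$. Let $z_0\preceq\dots\preceq z_n$ have equally spaced time coordinates, with $z_0=(-1,0)+k$ and $z_n=(1,0)-k$. Then the diamonds $\Diamond_i=\Diamond(z_{i-1}-k,z_i+k)$, $1\le i\le n$, satisfy
$$\sum_{i=1}^nq(\Diamond_i)\le\frac12\Big(q(\Diamond_0)+\iint_{\Diamond_0}h^2\Big).$$
\end{lemma}

\begin{proof}
Suppose that there are counterexamples for a sequence $n\to\infty$. We often omit the index $n$. Replacing $(u,W)$ by $(cu,c^2W(\cdot/c))$, we can assume $q(\Diamond_0)+\iint h^2=1$ and $\sum q(\Diamond_i)>1/2$. Along a subsequence, the polygons $(z_i)$ converge uniformly to a curve $\Gamma$, parametrized by $Y(t)=(t,y(t))$, where $y$ is $1$-Lipschitz on $[-1,1]$.

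For a constant vector $Z$, let $J_Z=-T(Z,\cdot)^\sharp\sqrt{|G|}$ on $\Diamond_0$, extended by zero. By \eqref{en}, there are positive measures $\mathfrak d_n$ of bounded mass such that $|\partial_\mu J_Z^\mu|\le|Z|\mathfrak d_n$.

Let $\eta=(\partial_tu,-\nabla_xu)$. After extraction, $\eta\otimes\eta\,1_{\Diamond_0}$ and $W(u)1_{\Diamond_0}$ converge to measures $\mathsf X\ge0$ and $\mathsf W\ge0$. Set
$$\mathsf Q=\mathsf X^{00}-\sum_j\mathsf X^{jj},\qquad\mathsf L=\tfrac12\mathsf Q-\mathsf W,\qquad\mathsf T=\mathsf X+\mathsf L\,m .$$
Then $J_Z^\mu\to Z^0\mathsf T^{\mu0}-\sum_jZ^j\mathsf T^{\mu j}$, and $\partial_\mu\mathsf T^{\mu\nu}$ is a finite measure. By \eqref{en}, the total variations of $\mathsf X$ and $\mathsf W$ have time marginals bounded by $C\,dt$. So the restrictions of all these measures to $\Gamma$ have bounded densities with respect to $dt$. We denote them by $\mathsf X(t),\mathsf W(t)$, and so on. We fix $\chi\in C_c^\infty(\RR^3,[0,1])$ equal to $1$ on $B(0,4)$.

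\medskip\noindent{\it Step 1: the curve carries energy.}
Divide $[-1,1]$ into intervals $I$ of equal length $\delta$. Assign $i$ to the interval containing $z_i^0$, and let $t$ be in this interval. For large $n$, the equator of $\Diamond_i$ is the graph of a $1$-Lipschitz function $\phi$ over a subset of $B(y(t),2\delta)$, with $|\phi-t|\le2\delta$. Extend $\phi$ to $\RR^3$ with the same two bounds, so that $\phi=t$ outside $B(y(t),4\delta)$.

Let $Z_i=z_i-z_{i-1}+2k$. The vector $Z_i'=Z_i+Cn^{-2}Z_i^0\partial_t$ is $G$-causal. We apply the divergence theorem to $J_{Z_i'}$ between the graph of $\phi$ and the slice at time $t$. By positivity of the fluxes,
$$q(\Diamond_i)\le\int\chi\Big(\frac{x-y(t)}\delta\Big)J^0_{Z_i'}(t,x)\,dx+CZ_i^0\,\mathfrak d_n\big(\{|t'-t|\le2\delta\}\big).$$
Since $nk^0\to0$, the sum of the $Z_i'$ assigned to $I$ tends to $\delta\,(1,y_\delta')$, where $y'_\delta$ is the difference quotient of $y$ on $I$. Sum over these $i$, average over $t\in I$, sum over $I$, and let $n\to\infty$. We get
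$$\frac12\le\iint\chi\Big(\frac{x-y(t)}\delta\Big)\Big(d\mathsf T^{00}-\sum_jy_\delta'^{\,j}\,d\mathsf T^{0j}\Big)+C\delta .$$
As $\delta\to0$, $y'_\delta\to\dot y$ almost everywhere. By dominated convergence,
\begin{equation}\label{step1}
\frac12\le\int_{-1}^1\Big(\mathsf T^{00}(t)-\sum_j\dot y^j(t)\mathsf T^{0j}(t)\Big)dt .
\end{equation}

\noindent{\it Step 2: the tensor is tangent to the curve.}
Test $\partial_\mu\mathsf T^{\mu\nu}$ against $\e\varphi(t)(x_j\chi)((x-y(t))/\e)$, with $\varphi\in C_c^\infty(-1,1)$. This Lipschitz test function is allowed, as one sees by mollifying $y$ and using the bound on the time marginals. It is $O(\e)$, so the limit $\e\to0$ gives $\mathsf T^{j\nu}(t)=\dot y^j\mathsf T^{0\nu}(t)$. By symmetry,
\begin{equation}\label{tang}
\mathsf T(t)=\mathsf T^{00}(t)\,\dot Y\otimes\dot Y\qquad\text{for a.e. }t.
\end{equation}
Therefore the integrand of \eqref{step1} equals
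\begin{equation}\label{integrand}
\mathsf T^{00}(t)(1-|\dot y|^2)=\mathsf T^{00}(t)-\sum_j\mathsf T^{jj}(t)=2\mathsf W(t)-2\mathsf L(t).
\end{equation}
Evaluate \eqref{tang} on a unit spatial vector $\theta$ orthogonal to $\dot y$. We obtain $\mathsf X(t)(\theta,\theta)+\mathsf L(t)=0$, hence $\mathsf L(t)\le0$.

\medskip\noindent{\it Step 3: a virial inequality.}
Let $c$ be a median of $u$ on $\Diamond_0$ and let $v_n=u-c$. By \eqref{en}, $v_n$ is bounded in $H^1(\Diamond_0)$ and $W(c)\le C$. By \eqref{adm}, $W(6c)\le6^7W(c)\le C$. Convexity gives $W(6c)\ge W(u)+(6c-u)W'(u)$, so that
$$v_nW'(u)\ge\tfrac56uW'(u)+\tfrac16W(u)-C\ge\tfrac83W(u)-C .$$
We insert this in the identity
$$-G(\nabla u,\nabla u)=v_nW'(u)-v_nh-\dv(v_n\nabla u).$$
After extraction, $v_n\to v$ weakly in $H^1$ and strongly in $L^2$. Thus, in the interior of $\Diamond_0$,
$$\mathsf Q\ge\tfrac83\mathsf W-g-\dv(v\nabla v)\qquad\text{with }g\in L^1 .$$
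Test this against $\varphi(t)\chi((x-y(t))/\e)$, where $\varphi\ge0$ is supported in the set of times at which $Y(t)$ is interior. The term $g$ disappears as $\e\to0$. The last term is bounded by
$$C\iint_{t\in\operatorname{supp}\varphi,\ |x-y(t)|\le C\e}\frac{|v|}{|x-y(t)|}\,|\partial v| .$$
This tends to zero, by Hardy's inequality in $\RR^3$. Hence $\mathsf Q(t)\ge\frac83\mathsf W(t)$, that is $\mathsf L(t)\ge\frac13\mathsf W(t)$, for almost every interior time. With Step 2, we get $\mathsf L(t)=\mathsf W(t)=0$ at these times.

At the other times $|y(t)|=1-|t|$, so $|\dot y|=1$ almost everywhere among them. Thus \eqref{integrand} vanishes almost everywhere, which contradicts \eqref{step1}.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition \ref{prop-tube}]
Fix $n\ge2$ for which Lemma \ref{lem-step} and \eqref{en} apply, and set $\kappa=\log2/(8\log n)$. We may assume that $\rho$ is small. Let $\ell=\rho^{3/4}$. It is enough to prove the bound $C\Ec\ell\rho^\kappa$ on a time interval $I_0$ of length at most $\ell$.

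Take normal coordinates centred at a point of $y(I_0)$, and multiply them by $1-\ell$. On the ball of radius $10\ell$, the metric $g$ of $\Omega$ then satisfies $g\ge\mathrm{Id}$ and $|g-\mathrm{Id}|+|\partial g|\le C\ell$. So $G=-dt^2+g$ is slow, and $Y(t)=(t,y(t))$ is $m$-causal. A $1$-Lipschitz function on $B(0,5\ell)$ extends to a $1$-Lipschitz function on $\Omega$. By the energy identity, the flux of $\partial_t$ through each graph considered below is therefore at most $C\Ec$. As in \eqref{flux}, this flux controls the integral of $W(u)$ on the graph.

Let $k=(\rho,0)$. For $I=[a,b]\subset I_0$, we set
$$\Diamond_I=\Diamond(Y(a)-k,Y(b)+k),\qquad Z=Y(b)-Y(a)+2k=(Z^0,\vec Z),\qquad 4\tau^2=(Z^0)^2-|\vec Z|^2 .$$
The diamond $\Diamond_I$ contains $\{t\}\times B(y(t),\rho)$ for all $t\in I$. We have $Z^0\le3\ell$ and $Z^0-|\vec Z|\ge2\rho$. The flux bound gives $q(\Diamond_{I_0})\le C\ell\Ec$.

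\medskip\noindent{\it Normalization.}
Let $\Phi(z)=z_*+\tau\Lambda z$ map $\Diamond_0$ onto $\Diamond_I$, with $\Lambda$ a Lorentz boost. Then $\|\Lambda\|^2\le3\ell/\rho$ and $\tau\|\Lambda\|\le3\ell$. The metric $\tau^{-2}\Phi^*G$ is slow, and its distance to $m$ in $C^1$ is at most $C\ell^2/\rho=C\rho^{1/2}\le n^{-2}$. In particular $q(\Diamond_I)\ge0$.

We use this metric with $u\circ\Phi$ and the admissible function $\tau^2W$. In this change, $q$ and $\iint W$ are multiplied by $\tau^{-2}$, while $\iint h^2$ is unchanged. Since $\tau^2\le C\ell^2\le C\rho$, \eqref{en} gives
\begin{equation}\label{WI}
\iint_{\Diamond_I}W(u)\le Cq(\Diamond_I)+C\rho\Ec .
\end{equation}

\noindent{\it Subdivision.}
Call $I$ \emph{thin} if $Z^0-|\vec Z|<2n^2\rho$. In this case $\Diamond_I$ lies between two parallel $m$-null hyperplanes at distance $O(\rho)$. Slicing by such hyperplanes and using the flux bound, we get
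\begin{equation}\label{thin}
\iint_{\Diamond_I}W(u)\le C\rho\Ec .
\end{equation}
If $I$ is not thin, the time component of $k$ in the normalized frame is
$$\frac{\rho Z^0}{2\tau^2}\le\frac{2\rho}{Z^0-|\vec Z|}\le n^{-2}.$$
We then split $I$ into $n$ intervals $I'$ of equal duration in that frame. Lemma \ref{lem-step} yields
$$\sum_{I'}q(\Diamond_{I'})\le\tfrac12q(\Diamond_I)+C\rho\Ec .$$

Starting from $I_0$, we perform $j$ generations of subdivision, leaving thin intervals undivided. There are at most $2n^j$ intervals in all. The sum of $q(\Diamond_I)$ over generation $j$ is at most $C\Ec(2^{-j}\ell+n^j\rho)$. The intervals of this generation and the earlier thin ones cover $I_0$. By \eqref{WI} and \eqref{thin},
$$\int_{I_0}\int_{B(y(t),\rho)}W(u)\le C\Ec\,(2^{-j}\ell+n^j\rho).$$
Choose $j$ with $n^j\le\rho^{-1/8}<n^{j+1}$. Then $2^{-j}\le2\rho^\kappa$ and $n^j\rho\le\ell\rho^{1/8}\le\ell\rho^\kappa$.
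\end{proof}

\subsection{Gain of integrability}

From now on, we set
$$\nu=\kappa/3,\qquad p_*=5+\nu,\qquad\text{and we assume }5<p<p_* .$$

\begin{prop}\label{prop-int}
Let $f\in\Fp$, and let $u$ be a regular solution on $[-1,2]$ with energy at most $E$. Then
$$\int_0^1\!\!\int_\Omega W(u)|u|^\nu\le CE .$$
\end{prop}

\begin{proof}
Here $h=-\gamma\partial_tu-\beta u-(f-W')(u)$, so $\Ec\le CE$. It suffices to prove the bound $C\Ec$ for smooth functions $u$ with $\Ec$ bounded, and then to approximate in $C^0H^2\cap C^1H^1\cap C^2L^2$.

Let $j=-\partial_tu\,\nabla u$. We have $\partial_te+\dv j=h\,\partial_tu$ and $|j|\le e$. Let $y(t,a)$ be the flow of the $C^1$ field $j/(e+\e)$, and let $\mathcal J$ be its Jacobian. The flow lines are $1$-Lipschitz, and $\frac d{dt}[(e+\e)\mathcal J]=h\,\partial_tu\,\mathcal J$ along them. Hence $(e+\e)\mathcal J\le M(a)$ for $t\in[0,1]$, with $\int M(a)\,da\le C(\Ec+\e)$. Apply Proposition \ref{prop-tube} to each flow line, integrate against $M(a)\,da$, and let $\e\to0$. This gives
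\begin{equation}\label{inter}
\int_0^1\!\!\iint_{d(x,x')<\rho}e(t,x)\,W(u(t,x'))\,dx\,dx'\,dt\le C\Ec^2\rho^{3\nu}.
\end{equation}

Let $A$ be large and $\rho=1/A$. Cover $\Omega$ by balls $B$ of radius $\rho/2$ with bounded overlap. By \eqref{inter}, the pairs $(t,B)$ with $\int_Be>\Ec\rho^\nu$ contribute at most $C\Ec\rho^{2\nu}$ to $\iint W(u)$.

Consider the other pairs. The mean of $u$ on $B$ satisfies $|u_B|\le C\rho^{-1/2}\|u\|_{L^6}\le A/2$ if $A$ is large enough. By \eqref{f2} and the Sobolev--Poincar\'e inequality,
$$\int_{B\cap\{A\le|u|<2A\}}W(u)\le CA^{p-5}\int_B|u-u_B|^6\le CA^{p-5}\Big(\int_Be\Big)^3\le CA^{p-5-2\nu}\int_Be .$$
Altogether, $\iint_{A\le|u|<2A}W(u)|u|^\nu\le C\Ec A^{p-5-\nu}$. This is summable over dyadic $A$ because $p<p_*$. Bounded values of $u$ contribute at most $C\Ec$.
\end{proof}

\section{Observation of the high frequencies}\label{s-hf}

Let $\varphi\in C_c^\infty(\frac12,2)$ be real, with $\sum_\lambda\varphi(\cdot/\lambda)^2=1$ on $[1,\infty)$, where $\lambda$ runs over $1,2,4,\dots$. We set $P_\lambda=\varphi(D/\lambda)$. In this section, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$. We use Egorov's theorem and the functional calculus of pseudodifferential operators, for which we refer to \cite{Zw}.

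\subsection{A bilinear estimate}

We introduce the kernel, symmetric in $(x,y)$,
$$k_\lambda(s,x,y)=1+\sum_c\frac{\lambda}{(1+\lambda|s-|c||)^2},$$
where $c$ runs over the geodesics from $x$ to $y$ of length $|c|\le L''$. The number of these geodesics is bounded. Write $y=\exp_x\xi$ and $s=|\xi|+s'$, and average \eqref{cone} over the time of the vertex. For a regular solution on $[t-2L'',t+2L'']$, we obtain
\begin{equation}\label{schur}
\int_0^L\!\!\int_\Omega k_\lambda(s,x,y)\big(1+V(u(t\pm s,y))\big)\,dy\,ds\le C .
\end{equation}

\begin{lemma}\label{lem-bil}
Let $B$ be a pseudodifferential operator of order $0$. For $i=1,2$, let $F_i=F_i^\sharp+F_i^\flat$ with $F_i^\sharp\in L^2$ and $F_i^\flat\in H^1$, and set
$$H_i=|F_i^\sharp|+\lambda^{-1}\big(|F_i^\flat|+|\nabla F_i^\flat|\big).$$
If $\sigma,\sigma'\ge0$ and $s=\sigma+\sigma'\le L$, then
$$s\,\big|\langle Be^{i\sigma D}P_\lambda F_1,Be^{-i\sigma'D}P_\lambda F_2\rangle\big|\le C\lambda\iint k_\lambda(s,x,y)H_1(x)H_2(y)\,dx\,dy .$$
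\end{lemma}

\begin{proof}
By Egorov's theorem, $B'=e^{i\sigma'D}B^*Be^{-i\sigma'D}$ stays in a bounded set of operators of order $0$. The scalar product equals $\langle e^{isD}g_1,g_2\rangle$, with $g_1=P_\lambda F_1$ and $g_2=B'P_\lambda F_2$.

Let $\Psi$ be the operator with kernel $\lambda^3(1+\lambda d(x,y))^{-N}$, for a large $N$. The kernels of $P_\lambda$ and $B'P_\lambda$ are bounded by a multiple of that of $\Psi$. So are the kernels of these operators composed with $\lambda D^{-2}$ or $\lambda D^{-2}\dv$. Since $F^\flat=D^{-2}(\beta F^\flat-\dv\nabla F^\flat)$, we get $|g_i|\le C\Psi H_i$.

Choose a Schwartz function $\zeta$ such that $\int\zeta(r)e^{ir\tau}dr$ equals $2i\tau$ on $[\frac12,2]$ and vanishes for $\tau\le0$. Then
$$e^{isD}g_1=\lambda^2\int_\RR\zeta(\lambda(s'-s))\,\Sc(s')g_1\,ds' .$$
The part $|s'|>L'$ is an operator of norm $O(\lambda^{-\infty})$ on $L^2$, and it contributes at most $C\|H_1\|_{L^1}\|H_2\|_{L^1}$. For the part $|s'|\le L'$, we use \eqref{had} and the inequality
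$$\frac s{|c|}\le\big(1+\lambda|s-|c||\big)\Big(1+\frac1{\lambda|c|}\Big).$$
After multiplication by $s$, the kernel of this part is bounded by
$$C\lambda\Big(1+\sum_{|c|\le L'}\Big(1+\frac1{\lambda|c|}\Big)\frac\lambda{(1+\lambda|s-|c||)^2}\Big).$$

It remains to compose with $\Psi$ on both sides. By (NC), there is $r_0>0$ with the following property. If the endpoints of a geodesic of length at most $L'$ are moved by at most $r\le r_0$, the geodesic deforms into one of length at most $L''$, and its length changes by at most $2r$. The last fraction then changes by a factor at most $(1+2\lambda r)^2$, which is absorbed by the decay of $\Psi$. Displacements larger than $r_0$ are negligible for large $N$. Finally, the factor $(\lambda|c|)^{-1}\le(\lambda d(x,y))^{-1}$ has bounded integral against the kernel of $\Psi$. Hence the composed kernel is at most $C\lambda k_\lambda$.
\end{proof}

\subsection{Pairing the past and the future}

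For a regular solution, the function $\psi=\partial_tu+iDu$ satisfies
\begin{equation}\label{half}
\partial_t\psi=iD\psi-f(u)-\gamma\partial_tu .
\end{equation}

\begin{prop}\label{prop-hf}
There are $\chi\in C_c^\infty(\omega)$ and $\mu>0$ with the following property. Let $I$ be a bounded interval, and let $I'$ be $I$ enlarged by $3L''+2$ on each side. Every regular solution on $I'$ with energy at most $E$ satisfies, for all $\Lambda\ge1$,
$$\sum_{\lambda\ge\Lambda}\int_I\|P_\lambda\psi\|^2dt\le C\int_{I'}\Big(\sum_{\lambda\ge\Lambda}\|P_\lambda(\chi\psi)\|^2+\|\gamma\partial_tu\|^2\Big)dt+C_IE\Lambda^{-\mu}.$$
\end{prop}

\begin{proof}
By (GCC), every unit speed geodesic is in $\omega$ at two times $-s^-<0<s^+$ with $s^-+s^+\le L$. By compactness of $S^*\Omega$ and Egorov's theorem, there are $\chi\in C_c^\infty(\omega)$, finitely many operators $B_j$ of order $0$, and times $s_j^\pm>0$, such that:
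\begin{itemize}
\item $\sum_jB_j^*B_j$ is elliptic and $s_j^-+s_j^+\le L$;
\item $B_je^{is_j^-D}(1-\chi)$ and $B_je^{-is_j^+D}(1-\chi)$ are smoothing.
\end{itemize}
In particular, $\|P_\lambda\psi\|^2\le C\sum_j\|B_jP_\lambda\psi\|^2+C\lambda^{-2}E$.

Fix $j$ and drop this index. Duhamel's formula for \eqref{half}, from $t-s^-$ and from $t+s^+$, gives
$$BP_\lambda\psi(t)=O^-(t)+N^-(t)=O^+(t)+N^+(t),$$
where
$$N^\pm(t)=\pm\int_0^{s^\pm}Be^{\mp i\sigma D}P_\lambda f(u(t\pm\sigma))\,d\sigma .$$
The terms $O^\pm$ contain the free evolution and the damping. Since $[\chi,P_\lambda]=O(\lambda^{-1})$ on $L^2$,
$$\int_I\|O^\pm\|^2\le C\int_{I'}\big(\|P_\lambda(\chi\psi)\|^2+\|P_\lambda(\gamma\partial_tu)\|^2\big)+C_I\lambda^{-2}E .$$
Expanding $\langle N^-,N^+\rangle=\langle BP_\lambda\psi-O^-,BP_\lambda\psi-O^+\rangle$, we find
$$\|BP_\lambda\psi\|^2\le2|\langle N^-,N^+\rangle|+C\|O^-\|^2+C\|O^+\|^2 .$$
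So it is enough to prove that
\begin{equation}\label{goal}
\int_I|\langle N^-,N^+\rangle|\,dt\le C_IE\lambda^{-\mu}.
\end{equation}

Let $A\ge1$, and let $\bar u=\max(-A,\min(u,A))$. We write $f(u)=F^\sharp+F^\flat$ with $F^\flat=f(\bar u)$, and we define $H$ as in Lemma \ref{lem-bil}. Let $I''$ be $I$ enlarged by $L$ on each side. We extend $H$ by zero outside $I''$.

In \eqref{goal}, use the variables $t-\sigma$, $s=\sigma+\sigma'$ and $\sigma\in[0,s]$. The integration in $\sigma$ produces the factor $s$ required by Lemma \ref{lem-bil}. Schur's test with the weight $w=1+V(u)$, together with \eqref{schur}, then gives
\begin{align*}
\int_I|\langle N^-,N^+\rangle|\,dt&\le C\lambda\int_\RR\int_0^L\!\!\iint k_\lambda(s,x,y)H(t,x)H(t+s,y)\,dx\,dy\,ds\,dt\\
&\le C\lambda\iint_{I''\times\Omega}\frac{H^2}w .
\end{align*}
We have $|F^\sharp|\le|f(u)|1_{|u|>A}$ and $V(\bar u)\le V(u)$. Hence \eqref{f2} yields
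$$\frac{|F^\sharp|^2}w\le CA^{-2-\nu}\,w|u|^\nu1_{|u|>A},\qquad\frac{|F^\flat|^2+|\nabla F^\flat|^2}w\le CA^{p-3}(u^2+|\nabla u|^2).$$
Moreover $w|u|^\nu\le W(u)|u|^\nu+Cu^2$ where $|u|\ge1$. By Proposition \ref{prop-int}, the left-hand side of \eqref{goal} is at most
$$C_IE\,\big(\lambda A^{-2-\nu}+\lambda^{-1}A^{p-3}\big).$$
The choice $A=\lambda^{2/(p-1+\nu)}$ proves \eqref{goal} with $\mu=(p_*-p)/(p-1+\nu)\in(0,1)$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{s-th1}

The theorem rests on the following compactness result.

\begin{prop}\label{prop-comp}
Let $f_n\to f$ in $\Fp$. Let $u_n$ be regular solutions on $[-n,n]$ with nonlinearities $f_n$. Assume that their energies $E_n>0$ at time $-n$ converge to $E_\infty<\infty$, and that
\begin{equation}\label{lossless}
\int_{-n}^n\int_\Omega\gamma|\partial_tu_n|^2\le E_n/n .
\end{equation}
Then $E_\infty>0$. Along a subsequence, $u_n$ converges in $H^1_{\rm loc}(\RR\times\Omega)$ to a weak solution $u$ with nonlinearity $f$, and the energy densities converge in $L^1_{\rm loc}$. This solution satisfies $\gamma\partial_tu\equiv0$, and $E(u(t))=E_\infty$ for almost every $t$.
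\end{prop}

\begin{proof}
Let $w_n=u_n/\sqrt{E_n}$ and $g_n(s)=f_n(\sqrt{E_n}s)/\sqrt{E_n}$. The functions $g_n$ converge locally uniformly to a limit $g$, and $g(s)=f'(0)s$ if $E_\infty=0$. After extraction, $w_n\to w$ weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}$ and almost everywhere. By \eqref{f1}, $w_ng_n(w_n)$ is bounded in $L^\infty L^1$. So $g_n(w_n)\to g(w)$ in $L^1_{\rm loc}$, and $wg(w)\in L^\infty L^1$. With \eqref{lossless}, we get
$$\Box w+\beta w+g(w)=0,\qquad\gamma\partial_tw=0 .$$

For $\zeta\in C_c^\infty(\RR\times\Omega)$, multiplication of the equation by $\zeta^2w_n$ gives
\begin{multline}\label{equi}
\iint\zeta^2\big(|\nabla w_n|^2+\beta w_n^2+w_ng_n(w_n)\big)\\
=\iint\zeta^2|\partial_tw_n|^2+\iint w_n\big(\partial_t\zeta^2\,\partial_tw_n-\nabla\zeta^2\cdot\nabla w_n-\gamma\zeta^2\partial_tw_n\big).
\end{multline}
The same identity holds for $w$ and $g$: test the equation with $\zeta^2$ times a truncation of $w$, and use monotone convergence.

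Suppose that $\zeta\partial_tw_n$ converges strongly in $L^2$. Then the right-hand side of \eqref{equi} converges to the corresponding expression for $w$. Each term on the left is non-negative and lower semicontinuous, so each of them converges. Therefore $\zeta\nabla w_n$ converges strongly in $L^2$, and $\zeta^2w_ng_n(w_n)$ converges in $L^1$.

By \eqref{lossless}, this applies when $\zeta$ is supported in $\RR\times\omega$. Let $\psi_n=\partial_tw_n+iDw_n$. As $[\chi,D]$ is bounded on $L^2$, the sequence $\chi\psi_n$ converges strongly in $L^2_{\rm loc}(\RR\times\Omega)$. Now divide the estimate of Proposition \ref{prop-hf} for $u_n$ by $E_n$. For every bounded interval $I$, we obtain
$$\lim_{\Lambda\to\infty}\limsup_{n\to\infty}\sum_{\lambda\ge\Lambda}\int_I\|P_\lambda\psi_n\|_{L^2}^2\,dt=0 .$$
The low frequencies of $\psi_n$ are compact, since $\partial_t\psi_n$ is bounded in $L^\infty H^{-2}$. Thus $w_n\to w$ strongly in $H^1_{\rm loc}$.

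We can now use \eqref{equi} for every $\zeta$, so $w_ng_n(w_n)$ converges in $L^1_{\rm loc}$. By \eqref{f1} and Vitali's theorem, so does the potential energy density $V_n(u_n)/E_n$. The energy of $u_n$ lies between $(1-1/n)E_n$ and $E_n$. Hence $w$ has energy $1$ at almost every time.

If $E_\infty=0$, then $w$ solves the linear damped equation with mass $\beta+f'(0)>0$, and its energy is constant. This contradicts the linear exponential decay. So $E_\infty>0$, and $u=\sqrt{E_\infty}\,w$ has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that (OBS) fails at level $E_0$. Take shrinking neighbourhoods of $f$, with $\e=1/n$, $T=2n$ and $C=n$ in \eqref{obs}. After a time translation and an extraction, we obtain a sequence as in Proposition \ref{prop-comp}, with $E_\infty\le E_0$. Its limit contradicts (UCP). Thus (UCP) implies (OBS), which implies (ED). This proves (i).

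If (OBS) failed at every positive level, a diagonal choice would give such a sequence with $E_\infty=0$. Proposition \ref{prop-comp} excludes this, which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{th2}}\label{s-th2}

Fix $p\in(5,p_*)$. The function $|s|^{q-1}s$ tends to $s^5$ in $\Fp$ as $q\to5$. So it is enough to show that $f(s)=s^5$ satisfies (OBS) at every level. Suppose that it does not, and let $u_n\to u\not\equiv0$ be given by Proposition \ref{prop-comp}. Then $u$ is a weak solution of
\begin{equation}\label{quintic}
\Box u+\beta u+u^5=0,\qquad\partial_tu=0\ \text{ on }\RR\times\omega .
\end{equation}
After extraction, almost every time is \emph{good}, in the sense that the energy densities of $u_n$ converge to that of $u$ in $L^1(\Omega)$.

We use two known results.
\begin{itemize}
\item[(a)] For data in $H^1\times L^2$, the equation $\Box u+\beta u+u^5=0$ on $\Omega$ has a global solution in $C^0H^1\cap C^1L^2\cap L^4_{\rm loc}L^{12}$, which satisfies the energy identity on light cones. See \cite{SS,IM} and \cite[Section 1.1]{La}.
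\item[(b)] Let $(u,\partial_tu)\in C^0([0,T],H^{1+\sigma}\times H^\sigma)$, with $\frac12<\sigma\le1$, solve a semilinear wave equation with analytic nonlinearity vanishing at $0$. Assume that $\omega$ satisfies the geometric control condition in time $T$, and that $t\mapsto\chi u(t)\in H^{1+\sigma}$ is analytic for all $\chi\in C_c^\infty(\omega)$. Then $t\mapsto u(t)\in H^2$ is analytic on $(0,T)$. This is \cite[Theorem 1.1]{LL}, which has no growth condition.
\end{itemize}

\noindent{\it Step 1: $u$ is the solution given by (a).}
This is a variant of the argument of Masmoudi and Planchon \cite{MP}. Let $t_0$ be a good time, and let $\tilde u$ be the solution from (a) with the same data at $t_0$. Fix $T,\e>0$. For small $\delta$, the energy of $\tilde u(t)$ in any ball of radius $2\delta$ is less than $\e$, for all $t\in[t_0,t_0+T]$.

Suppose that the data of $u$ and $\tilde u$ agree at a good time $t_1\in[t_0,t_0+T]$. For large $n$, the energy of $u_n(t_1)$ in the same balls is less than $2\e$. For $t\in[t_1,t_1+\delta]$ and $x\in\Omega$, set
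$$U(\xi)=u(t+|\xi|,\exp_x\xi),\qquad|\xi|\le t_1+\delta-t .$$
This truncated cone lies in the domain of dependence of $\{t_1\}\times B(x,2\delta)$. We apply \eqref{flux} to $u_n$, and pass to the limit by Fubini's theorem and Fatou's lemma. For almost every $(t,x)$, we get $\int|\nabla U|^2+U^6\le C\e$. By Hardy's inequality in a ball,
$$\int\frac{U^4}{|\xi|}\,d\xi\le\|U\|_{L^6}^3\,\big\|U/|\xi|\big\|_{L^2}\le C\|U\|_{L^6}^3\big(\|\nabla U\|_{L^2}+\|U\|_{L^6}\big)\le C\e^{2/3}.$$
The same bound holds for $\tilde u$.

Let $F=u^5-\tilde u^5\in L^\infty L^{6/5}$. We have
$$|F|\le5(u^4+\tilde u^4)|u-\tilde u|,\qquad(u-\tilde u)(t)=-\int_{t_1}^t\Sc(t-t')F(t')\,dt' .$$
By \eqref{had} and Fubini's theorem, on $[t_1,t_1+\delta]\times\Omega$,
$$\iint|F|\le C(\e^{2/3}+\delta)\iint|F| .$$
For small $\e$ and $\delta$, this gives $F=0$, hence $u=\tilde u$ on this interval. We repeat the argument from a good time in $[t_1+\delta/2,t_1+\delta]$, and so on. Since $t_0$ and $T$ are arbitrary, $u$ belongs to the class in (a) on all of $\RR$.

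\medskip\noindent{\it Step 2: $u$ is locally bounded in $H^2$.}
The function $z=u(\cdot+\tau)-u$ vanishes on $\RR\times\omega$. It solves $\Box z+\beta z=-Q_\tau z$, where $Q_\tau\to5u^4$ in $L^1_{\rm loc}L^3$ as $\tau\to0$. Since $\gamma\partial_tz=0$, it also solves the damped equation with the same source. Compare the linear exponential decay with the conservation of the undamped energy. On any long enough bounded interval, this gives
$$\sup_t\|(z,\partial_tz)\|_{H^1\times L^2}\le C\|Q_\tau z\|_{L^1L^2}.$$
For small $\tau$, $Q_\tau$ is the sum of a term which is small in $L^1L^3$ and of a fixed bounded function. The first contribution is absorbed by the left-hand side. The second one is $O(\tau)$, because $\partial_tu\in L^\infty L^2$.

Dividing by $\tau$, we obtain $(\partial_tu,\partial_t^2u)\in L^\infty_{\rm loc}(H^1\times L^2)$. Now test $-\Delta u+\beta u+u^5=-\partial_t^2u$ against truncations of $u^5$. This gives $\|u^5\|_{L^2}\le\|\partial_t^2u\|_{L^2}$, hence $u\in L^\infty_{\rm loc}H^2$.

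\medskip\noindent{\it Step 3: conclusion.}
By interpolation, (b) applies with $\sigma=3/4$. So $u$ is analytic in time, and it is smooth by elliptic regularity. The function $\partial_tu$ solves a linear wave equation whose potential $\beta+5u^4$ is smooth and analytic in time, and it vanishes on $\RR\times\omega$. By the theorem of Tataru, Robbiano--Zuily and H\"ormander, in the form \cite[Corollary 3.2]{JL}, it vanishes everywhere. Multiplying \eqref{quintic} by $u$ then gives $u\equiv0$, a contradiction.\hfill$\square$

\section{Proof of Theorem \ref{th3}}\label{s-th3}

Let $\mathfrak G_j$ be the set of $f\in\Fp$ which satisfy (OBS) at level $j$. It is open by definition. We show that it is dense.

Let $f\in\Fp$. Adding a small multiple of $|s|^{3/2}s$, we can assume that $2<sf'/f<p$ for $|s|\ge1$. Next we modify $f$ for $|s|\ge n$, keeping these strict inequalities, so that $sf'/f=5/2$ for $|s|\ge n+1$. For large $n$, the resulting function $f_1$ is as close to $f$ in $\Fp$ as we wish.

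The function $f_1$ is subcritical. By \cite[Theorem 1.2]{JL}, the nonlinearities giving exponential decay of finite energy solutions, at all levels, are dense among the subcritical $C^1$ functions with $sf(s)\ge0$, for the Whitney $C^1$ topology. Choose such a function $f_2$ close to $f_1$. The inequalities on $sf'/f$ being strict, we can ensure that $f_2\in\Fp$ and $|f_2'(s)|\le C(1+s^2)$.

For $f_2$, the map $u\mapsto f_2(u)$ is locally Lipschitz from $H^1$ to $L^2$. So weak solutions are unique and satisfy the energy identity. If $\gamma\partial_tu\equiv0$, the energy is both constant and exponentially decaying, hence zero. Thus $f_2$ satisfies (UCP) at all levels. By Section \ref{s-th1}, it belongs to $\mathfrak G_j$.

Finally, for an integer $j\geq1$ and a rational $q<p$, let $\mathfrak H_{j,q}$ be the set of $f\in\Fp$ such that $f(s)>js^q$ for some $s\ge j$. This set is open. It is dense, since $f+\e|s|^{p-1}s\in\mathfrak H_{j,q}$ for all $f\in\Fp$ and $\e>0$. By Baire's theorem, the intersection $\mathfrak G$ of all the sets $\mathfrak G_j$ and $\mathfrak H_{j,q}$ is a dense $G_\delta$, and it has the required properties.\hfill$\square$

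\end{document}
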